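\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\bE{\mathbf{E}}
\def\d{\mathrm{d}}
\def\N{\mathcal{N}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\sM{\mathsf{M}}
\def\sP{\mathsf{P}}
\def\X{\mathbf{X}}
\def\y{\mathbf{y}}
\def\b{\mathbf{b}}
\def\btheta{\boldsymbol{\theta}}
\def\brho{\boldsymbol{\rho}}
\def\beps{\boldsymbol{\varepsilon}}
\def\eps{\varepsilon}
\def\FI{\mathrm{FI}}
\def\Crit{\mathrm{Crit}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Proj}{Proj}

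\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Long-time analysis of adaptive Langevin diffusions:\\
Replica symmetry or marginal stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean-field limit of an empirical Bayes Langevin diffusion in a linear model with i.i.d.\ design. Fan, Ko, Loureiro, Lu and Shen showed that this diffusion converges in dimension-free time to a replica-symmetric critical point, assuming a uniform log-Sobolev inequality for the posterior. We describe its long-time behavior with no assumption on mixing. For every sampling ratio and noise level, provided the prior parameter stays bounded, each long-time limit is a state of local equilibrium that satisfies the de Almeida--Thouless inequality. If the inequality is strict, the limit is a replica-symmetric critical point. When these points are isolated, the dynamics therefore either converge to one of them or become marginally stable. A bound on a scalar posterior variance excludes the second alternative, in a larger range of parameters than is known for the log-Sobolev inequality. The second alternative cannot be removed in general: it occurs in a well-specified model whose replica-symmetric fixed point is strictly stable.
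\end{abstract}

\tableofcontents

\section{Introduction}

A Langevin diffusion can sample from a posterior distribution while the parameters of the prior are learned from the sample itself \cite{KLJ,FGSW}. We study this procedure in the linear model
\[\y=\X\btheta^*+\beps\in\R^n,\]
where $\X\in\R^{n\times d}$ has independent entries and $n/d\to\delta$. The coordinates of $\btheta^*$ are modeled by a density $g(\cdot,\alpha)$ with $\alpha\in\R^K$. Given a regularizer $R$ and a Brownian motion $\b^t$, the sample and the parameter evolve by
\begin{align}
\d\btheta^t&=\Big[\sigma^{-2}\X^\top(\y-\X\btheta^t)+\big(\partial_\theta\log g(\theta_j^t,\widehat\alpha^t)\big)_{j=1}^d\Big]\d t+\sqrt2\,\d\b^t,\label{eq:sde}\\
\d\widehat\alpha^t&=\Big[\frac1d\sum_{j=1}^d\nabla_\alpha\log g(\theta_j^t,\widehat\alpha^t)-\nabla R(\widehat\alpha^t)\Big]\d t.\label{eq:flow}
\end{align}

Fan, Ko, Loureiro, Lu and Shen derived the dynamical mean-field theory (DMFT) limit of these dynamics in \cite{F1}, and analyzed it as $t\to\infty$ in \cite{F2}. Their main result \cite[Theorem 2.13]{F2} assumes that the posterior laws along the trajectory satisfy a log-Sobolev inequality (LSI) with a dimension-free constant. It concludes that the dynamics approach the critical points of the replica-symmetric free energy in a time independent of $n,d$.

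An LSI constrains the entire landscape of a $d$-dimensional measure. In this model it is obtained from convexity or from the spectral criterion of \cite{BB}, and it rules out metastable and glassy behavior. This leaves two questions.
\begin{enumerate}
\item \emph{Long-time behavior without mixing.} What are the long-time limits of (\ref{eq:sde}--\ref{eq:flow}) for a general sampling ratio, noise level and prior?
\item \emph{The role of stability.} Do the dynamics converge whenever the replica-symmetric fixed point satisfies the de Almeida--Thouless (AT) condition?
\end{enumerate}
We answer the first question by a dichotomy, and the second in the negative.

\subsection{Summary of results}

We keep the standing assumptions of \cite{F2} and its assumption that the prior parameter stays bounded. We drop the posterior LSI and put nothing in its place.
\begin{enumerate}
\item Every long-time limit of the DMFT process is stationary and in local equilibrium. Given its frozen variables, a coordinate follows the posterior law of a scalar Gaussian channel, with a field that need not be Gaussian. The limit always satisfies the AT inequality, as well as a nonlinear strengthening of it (Theorem \ref{thm:local}).
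\item If the AT inequality is strict, then the field is Gaussian and the limit is a replica-symmetric critical point. If these points are isolated, then either the whole trajectory converges to one of them, or every limit satisfies the AT condition with equality and has infinite relaxation time (Theorem \ref{thm:main}).
\item The LSI implies the first alternative, and so does an explicit scalar condition that is weaker than each sufficient condition given in \cite{F2} (Corollary \ref{cor:criteria}). In the other direction, Langevin dynamics for a well-specified prior do not equilibrate when state evolution has several fixed points, the largest being nondegenerate (Corollary \ref{cor:hard}). Proposition \ref{prop:example} gives a model in which the second alternative holds although the fixed point is strictly AT-stable.
\end{enumerate}

We do not obtain rates of convergence, and we do not decide between the two alternatives for every model. Under the LSI, \cite{F2} also identifies the limit with the true posterior and computes the limiting free energy. We do not extend those static statements.

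The proof has two parts. Dissipation of free energy makes the dynamics almost reversible on every bounded window of late times, and this suffices to derive local equilibrium and the Thouless--Anderson--Palmer (TAP) equations. What remains is a possible memory of the remote past. We remove it by rotating the disorder continuously: a TAP solution that satisfies the strict AT inequality cannot respond chaotically to the rotation, and this forces the memory to vanish.

\subsection{Further related literature}

The stability condition is due to de Almeida and Thouless \cite{AT}. It was formulated for TAP solutions by Plefka \cite{Plefka} and computed for the linear model in \cite{Kab}. Its connection to a diverging relaxation time was found by Sompolinsky and Zippelius \cite{SZ}. That dynamics which fail to equilibrate are marginally stable is a prediction of Cugliandolo and Kurchan \cite{CK93,CK94}. Our nonlinear inequality corresponds to the dynamical transition of \cite{KT}. Glassy obstructions to Langevin dynamics in Bayes-optimal inference were predicted in \cite{AFUZ,SM}.

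Rigorous long-time analyses of DMFT include \cite{BDG,DGM} for spherical models. The closest work after \cite{F2} is \cite{FMWW}, which treats orthogonally invariant spin glasses under an assumption of dimension-free exponential mixing. For the Sherrington--Kirkpatrick model without external field, a spectral gap and efficient sampling have recently been obtained throughout the high-temperature phase \cite{OAI,DHMR}. Those results are much finer than mean-field convergence, but they concern a different model and its high-temperature phase. We are not aware of an earlier proof of the present dichotomy.

Several ideas below come from earlier work. Cugliandolo, Dean and Kurchan \cite{CDK} bounded violations of the fluctuation-dissipation relation by entropy production; see also the locally stationary distributions of \cite{LMRRW}. The representation of a memory kernel by auxiliary linear variables goes back to \cite{Zwanzig}, and is used for this model in \cite{F2}. Our continuity argument is close in spirit to that of Huang and Sellke \cite{HS}, who showed that spherical Langevin dynamics without external field do not find stable wells. Local convexity of the TAP free energy near message-passing iterates was studied in \cite{Cel}. The operator reading of state evolution appears in \cite{YL}.

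\subsubsection*{Notational conventions}

We write $\beta=\sigma^{-2}$ and $\ell_\alpha=\log g(\cdot,\alpha)$. Constants $C,c>0$ do not depend on $n,d$ or on time. The law of $\xi$ is $\sP(\xi)$, and $W_2$ is the Wasserstein-2 distance. The letter $z$ denotes an independent standard normal variable. Finite-dimensional vectors are in bold. Time is a superscript for the DMFT process and a subscript for its long-time limits.

\section{Model and main results}\label{sec:results}

\subsection{Linear model and DMFT limit}

The following two assumptions are those of \cite[Assumptions 2.1 and 2.2(b)]{F2}.

\begin{assumption}[Linear model]\label{a:model}
We have $n/d\to\delta\in(0,\infty)$. The entries of $\sqrt d\,\X$ are independent and uniformly sub-Gaussian, with mean $0$ and variance $1$. The vectors $\btheta^*,\beps,\btheta^0$ are independent of one another and of $\X$, with i.i.d.\ entries of laws $g_*$, $\N(0,\sigma^2)$ and $g_0$. The density $g_*$ satisfies a univariate LSI. The density $g_0$ has finite entropy and a finite moment generating function near $0$. Finally, $\widehat\alpha^0\to\alpha^0$ almost surely.
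\end{assumption}

\begin{assumption}[Prior and regularizer]\label{a:prior}
The functions $g>0$ and $R\geq0$ are $C^3$, and the gradients of $\log g$ and $R$ grow at most linearly. Uniformly over $\theta\in\R$ and over $\alpha$ in any compact set, the second and third derivatives of $\log g$ are bounded, the third derivatives are H\"older continuous in $\theta$, and $-\ell_\alpha''(\theta)\geq c_0>0$ for $|\theta|\geq r_0$.
\end{assumption}

\begin{theorem}[{\cite[Theorem 2.5]{F1}, \cite[Theorem 2.3]{F2}}]\label{thm:dmft}
There are a deterministic path $\{\alpha^t\}$ and a scalar process $(\theta^*,\{\theta^t\})$, whose law does not depend on the distribution of the entries of $\X$, such that
\begin{equation}\label{eq:alpha}
\dot\alpha^t=\E\nabla_\alpha\log g(\theta^t,\alpha^t)-\nabla R(\alpha^t).
\end{equation}
On every bounded time interval, almost surely, $\widehat\alpha^t\to\alpha^t$ uniformly and the empirical law of the paths $(\theta_j^*,\{\theta_j^t\})$ converges in $W_2$ to $\sP(\theta^*,\{\theta^t\})$.
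\end{theorem}

\begin{assumption}[Confinement]\label{a:compact}
There is a compact set $\cA\subset\R^K$ containing $\alpha^t$ for all $t\geq0$.
\end{assumption}

This holds for the confining regularizers of \cite[Proposition 5.2]{F2}. A fixed prior is the case where $g$ does not depend on $\alpha$, $R=0$ and $\cA=\{\alpha^0\}$. Assumptions \ref{a:model}, \ref{a:prior} and \ref{a:compact} are in force throughout.

\subsection{Local equilibrium of long-time limits}

For $\alpha\in\cA$, $\omega>0$ and $h\in\R$, consider the scalar posterior
\[\nu_{h,\omega}(\d\theta)\propto g(\theta,\alpha)\,e^{h\theta-\omega\theta^2/2}\,\d\theta.\]
Its mean is denoted $f_\omega(h)$, so its variance is $f_\omega'(h)$. We suppress the dependence on $\alpha$. Given $\omega$ and a random field $h$, draw $\theta\sim\nu_{h,\omega}$ and define
\begin{equation}\label{eq:Lambda}
\Lambda=1-\frac{\omega^2}{\delta}\,\E\big[f_\omega'(h)^2\big],
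\qquad
\sM(\omega')=\E\Var\big(\theta\,\big|\,h,\ \sqrt{\omega'-\omega}\,\theta+z\big)\quad(\omega'\geq\omega).
\end{equation}
The AT inequality is $\Lambda\geq0$.

\begin{definition}
A \emph{limit state} is a point $\alpha\in\cA$ together with a process $(\theta^*,\{\theta_v\}_{v\in\R})$ such that, along some sequence $t_k\to\infty$, we have $\alpha^{t_k}\to\alpha$ and $(\theta^*,\{\theta^{t_k+v}\})\to(\theta^*,\{\theta_v\})$ in finite-dimensional distributions. We write $\cI$ for the shift-invariant $\sigma$-field of $v\mapsto(\theta^*,\theta_v)$, and $\Delta(v)=\E\Cov(\theta_0,\theta_v\mid\cI)$.
\end{definition}

\begin{theorem}\label{thm:local}
Every sequence $t_k\to\infty$ has a subsequence that defines a limit state. Every limit state is stationary and square-integrable, and there are a number $\omega\in(0,\delta/\sigma^2)$ and an $\cI$-measurable field $h$ such that:
\begin{enumerate}[(a)]
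\item The law of $\theta_0$ given $\cI$ is $\nu_{h,\omega}$, and
\[\frac\delta\omega=\sigma^2+\E f_\omega'(h),\qquad \E\nabla_\alpha\log g(\theta_0,\alpha)=\nabla R(\alpha).\]
\item $\sM(\omega')>\delta/\omega'-\sigma^2$ for every $\omega'>\omega$.
\item $\Lambda\geq\E[f_\omega'(h)^2]\big/\int_0^\infty\Delta(v)\,\d v\geq0$, where the integral may be infinite.
\end{enumerate}
\end{theorem}

We call a limit state \emph{marginal} if $\Lambda=0$. By part (c), a marginal state has infinite relaxation time $\int_0^\infty\Delta$.

\subsection{Convergence or marginal stability}

Let $\sP_{\alpha,\omega,\omega_*}$ be the law of $(\theta^*,\theta)$ when
\begin{equation}\label{eq:RSfield}
\theta^*\sim g_*,\qquad h=\omega(\theta^*+\omega_*^{-1/2}z),\qquad\theta\sim\nu_{h,\omega}.
\end{equation}
Let $\Crit$ be the set of $(\alpha,\omega,\omega_*)\in\cA\times(0,\infty)^2$ for which, under (\ref{eq:RSfield}),
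\begin{equation}\label{eq:crit}
\frac\delta\omega=\sigma^2+\E f_\omega'(h),\qquad
\frac\delta{\omega_*}=\sigma^2+\E(\theta^*-f_\omega(h))^2,\qquad
\E\nabla_\alpha\log g(\theta,\alpha)=\nabla R(\alpha).
\end{equation}
These are the stationarity equations of the regularized replica-symmetric free energy of \cite{F2}, viewed as a function of $(\alpha,\omega,\omega_*)$. Let $\Crit_+\subseteq\Crit$ be the subset where $\Lambda>0$.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item If the limit state along $t_k$ is not marginal, then its field has the form (\ref{eq:RSfield}) for a point $(\alpha,\omega,\omega_*)\in\Crit_+$, and $\sP(\theta^*,\theta^{t_k})\to\sP_{\alpha,\omega,\omega_*}$ in $W_2$.
\item Suppose that the points of $\Crit_+$ are isolated. Then exactly one of the following holds.
\begin{enumerate}[(I)]
\item No limit state is marginal, and for some $(\alpha,\omega,\omega_*)\in\Crit_+$ we have $\alpha^t\to\alpha$ and $\sP(\theta^*,\theta^t)\to\sP_{\alpha,\omega,\omega_*}$ in $W_2$ as $t\to\infty$.
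\item Every limit state is marginal.
\end{enumerate}
\end{enumerate}
\end{theorem}

In case (I), Theorem \ref{thm:dmft} gives for each $\epsilon>0$ a time $t_\epsilon$, independent of $n,d$, such that for every $t\geq t_\epsilon$, almost surely,
\[\limsup_{n,d\to\infty}\ \bigg[\|\widehat\alpha^t-\alpha\|+W_2\Big(\frac1d\sum_{j=1}^d\delta_{(\theta_j^*,\theta_j^t)},\ \sP_{\alpha,\omega,\omega_*}\Big)\bigg]<\epsilon.\]

Define $V(\omega)=\sup_{\alpha\in\cA,\,h\in\R}f_\omega'(h)$ and $\bar V=\sup_{\omega>0}V(\omega)$, which is finite by Lemma \ref{lem:scalar}.

\begin{corollary}\label{cor:criteria}
Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item $\omega^2V(\omega)\chi<\delta$ whenever $\chi=\delta/\omega-\sigma^2$ lies in $(0,V(\omega)]$.
\item With probability tending to one, the posterior laws for all $\alpha\in\cA$ satisfy an LSI with a common dimension-free constant.
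\end{enumerate}
Then no limit state is marginal. Consequently
\[\inf_{(\alpha,\omega,\omega_*)\in\Crit_+}\Big[\|\alpha^t-\alpha\|+W_2\big(\sP(\theta^*,\theta^t),\sP_{\alpha,\omega,\omega_*}\big)\Big]\to0,\]
and (I) holds if the points of $\Crit_+$ are isolated.
\end{corollary}

\begin{remark}\label{rem:compare}
Condition (b) is the setting of \cite[Theorem 2.13]{F2}. Let $L_0\geq0$ be an upper bound for $\ell_\alpha''$. The table lists three cases in which condition (a) holds, next to the conditions under which \cite[Proposition 2.8]{F2} proves the LSI. The constant $C_0$ used there is at least $\bar V$.
\begin{center}
\begin{tabular}{l|l|l}
&Condition (a) holds if&LSI in \cite{F2}\\\hline
Convexity&$g$ is log-concave&$g$ is strongly log-concave\\
Noise, $\delta\leq1$&$\sigma^2>\bar V\delta/4$&$\sigma^2>C_0(1+\sqrt\delta)^2$\\
Noise, $1<\delta\leq4$&$\sigma^2>\bar V\delta/4$&$\sigma^2>4C_0\sqrt\delta$\\
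Noise, $\delta>4$&$\sigma^2>\bar V(\sqrt\delta-1)$&$\sigma^2>4C_0\sqrt\delta$\\
Sample size&$\sqrt\delta>1+L_0\bar V$&$\delta>1$, $(\sqrt\delta-1)^2>4C_0L_0\sqrt\delta$
\end{tabular}
\end{center}
In particular, $\sigma^2/\delta>\bar V/4$ suffices for every $\delta$.
\end{remark}

\subsection{Well-specified models}

Let $\mmse(\omega)=\E\Var(\theta^*\mid\sqrt\omega\,\theta^*+z)$. Denote by $\omega_-\leq\omega_+$ the smallest and largest solutions of
\begin{equation}\label{eq:SE}
\delta/\omega=\sigma^2+\mmse(\omega).
\end{equation}
For the fixed prior $g=g_*$ we omit $\alpha$. Each solution of (\ref{eq:SE}) then gives a point $(\omega,\omega)\in\Crit$, and $\omega_-$ is the one reached by approximate message passing (AMP). A coordinate of an exact posterior sample has law $g_*$, so equilibration requires $\sP(\theta^t)\to g_*$.

\begin{corollary}\label{cor:hard}
Let $g=g_*$ be fixed. If $\omega_-<\omega_+$ and $(\omega_+,\omega_+)\in\Crit_+$, then $g_*$ is not a weak limit point of $\sP(\theta^t)$ as $t\to\infty$.
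\end{corollary}

The corollary does not depend on which solution describes the posterior. It therefore applies also when AMP is Bayes-optimal.

\begin{proposition}\label{prop:example}
Let $g=g_*=\frac12\N(-1,\delta^2)+\frac12\N(1,\delta^2)$ and $\sigma^2=\delta^2$. For all sufficiently small $\delta$, every point of $\Crit$ with $\omega_*\leq\omega_-$, including $(\omega_-,\omega_-)$, has $\Lambda>0$. Nevertheless, every limit state is marginal.
\end{proposition}

Section \ref{sec:operator} sets up the DMFT limit in a convenient form. Theorem \ref{thm:local} is proved in Section \ref{sec:local}, and the other results in Section \ref{sec:rigid}.

\section{Operator form of the DMFT limit}\label{sec:operator}

By Theorem \ref{thm:dmft}, we may take $\X$ to be Gaussian. We do so everywhere except in the proof of Corollary \ref{cor:criteria}(b).

\subsection{Construction}

Let $\Omega$ be a probability space carrying independent variables $\theta^*\sim g_*$ and $\theta^0\sim g_0$, a Brownian motion $b$, and two infinite sequences of standard normals. Let $\Omega'$ carry $\eps\sim\N(0,\sigma^2)$ and two more such sequences. Put $\cH=L^2(\Omega)$, and put $\cK=L^2(\Omega')$ with inner product $\langle w,w'\rangle=\delta\,\E[ww']$. Both spaces are separable. Mapping orthonormal bases to the normalized Gaussian sequences gives isometries
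\[S,\tilde S:\cK\to\cH,\qquad T,\tilde T:\cH\to\cK,\]
where $S,\tilde S$ have independent ranges, as do $T,\tilde T$.

Call a pair of isometries $(S,T)$ \emph{admissible} if their ranges are centered Gaussian spaces, independent of $(\theta^*,\theta^0,b)$ and of $\eps$ respectively. For such a pair set
\[\cX=\sqrt\delta\,T+S^*,\qquad\cX^*=S+\sqrt\delta\,T^*.\]
If $y$ is a smooth function of $(\theta^*,\theta^0,b)$ and $Sw_1,\ldots,Sw_q$, then Gaussian integration by parts gives $S^*y=\sum_i\E[\partial_iy]\,w_i$. Thus $S^*$ and $T^*$ are the Onsager terms, and state evolution \cite{BM}, in the general form of the Master Theorem of \cite{Yang}, reads as follows.

\begin{quote}
\emph{Start from $\btheta^*,\btheta^0,\beps$ and finitely many $\b^{t_i}$. Form finitely many vectors by coordinatewise Lipschitz maps and multiplication by $\X$ or $\X^\top$. Almost surely, the joint empirical law of the resulting vectors in $\R^d$ (respectively $\R^n$) converges in $W_2$ to the law of the elements of $\cH$ (respectively $\cK$) obtained by the same operations with $\cX$ and $\cX^*$.}
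\end{quote}

Consider the equation in $\cH$
\begin{equation}\label{eq:op}
\theta^t=\theta^0+\int_0^t\big[F^s+\ell_{\alpha^s}'(\theta^s)\big]\d s+\sqrt2\,b^t,\qquad
F^t=\cX^*\rho^t,\qquad\rho^t=\beta\big(\eps+\cX(\theta^*-\theta^t)\big).
\end{equation}
Its drift is Lipschitz, so it has a unique solution. We write $u^t=S\rho^t$.

From now on $\btheta^t$ denotes the solution of (\ref{eq:sde}) with $\alpha^t$ in place of $\widehat\alpha^t$. By Gr\"onwall's inequality and Theorem \ref{thm:dmft}, this changes the path by $o(\sqrt d)$ on bounded intervals. Set $\brho^t=\beta(\y-\X\btheta^t)$ and $\mathbf F^t=\X^\top\brho^t$. Let $\bE$ denote expectation conditional on the event $\{\|\X\|_{\rm op}\leq C,\ \|\btheta^*\|^2+\|\beps\|^2\leq Cd\}$, with $C$ so large that its probability tends to one.

\begin{lemma}\label{lem:transfer}
At any finite set of times, the $\bE$-average of the empirical law of $(\btheta^*,\btheta^t,\mathbf F^t)$ converges in $W_2$ to the law of $(\theta^*,\theta^t,F^t)$, and $d^{-1}\bE[\brho^t\cdot\brho^s]\to\langle\rho^t,\rho^s\rangle$. In particular, this law is the same for all admissible pairs, and $(\theta^*,\{\theta^t\})$ is the DMFT process. Moreover, $d^{-1}\bE\|\btheta^t\|^2\leq C$, $\|\theta^t\|\leq C$ and $\|\theta^t-\theta^s\|^2\leq C|t-s|$.
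\end{lemma}
\begin{proof}
For Euler schemes with step $\epsilon$, the convergence is state evolution. Expectations may be taken because $\|\btheta^t\|/\sqrt d$ and its Euler approximations have bounded fourth moments under $\bE$ on bounded intervals. By Gr\"onwall's inequality, the Euler error is $O(\sqrt\epsilon)$ both in $\cH$ and in the norm $(d^{-1}\bE\|\cdot\|^2)^{1/2}$, uniformly in $d$. This proves the convergence.

We have $\btheta\cdot\X^\top(\y-\X\btheta)\leq\|\y\|^2/4$ and $\theta\ell_\alpha'(\theta)\leq C-c\theta^2$. It\^o's formula then bounds $d^{-1}\bE\|\btheta^t\|^2$ uniformly in $t$. The other bounds follow from this and (\ref{eq:op}).
\end{proof}

\subsection{Memory terms}

For $y\in\cH$, define $J_y\in L^2(0,\infty)$ by $\langle y,b^t\rangle=\sqrt2\int_0^tJ_y(s)\,\d s$. By Bessel's inequality, $\|J_y\|_2\leq\|y\|$.

\begin{lemma}\label{lem:memory}
\begin{enumerate}[(a)]
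\item $\theta^t$ and $F^t$ are measurable with respect to $\theta^*$, $\theta^0$, $S\cK$ and $\{b^s\}_{s\leq t}$.
\item Let $y=\psi(\theta^*,\theta^{s_1},\ldots,\theta^{s_p};Sw_1,\ldots,Sw_q)$, where $s_i\leq t$ and $\psi$ has a bounded continuous gradient. With $\partial_i$ denoting the derivative in $Sw_i$,
\[S^*y=\int_0^tJ_y(s)\rho^s\,\d s+\sum_{i=1}^q\E[\partial_i\psi]\,w_i.\]
\item $F^t=u^t+\delta\beta(\theta^*-\theta^t)+\beta\int_0^tJ_{F^t}(s)(\theta^*-\theta^s)\,\d s$.
\item Every $m$ in the closed linear span of $\{\theta^t\}$ satisfies $\|\theta^*-m\|^2\geq\mmse(\omega_-)$.
\end{enumerate}
\end{lemma}
Part (d) is the lower bound for first-order methods of \cite{CMW,MW}. We include its short proof.
\begin{proof}
It suffices to treat the Euler scheme, since all statements pass to the limit in $\cH$ and $\cK$. Denote its iterates by $\theta^{[l]},\rho^{[l]},F^{[l]}$ and its Brownian increments by $\delta b_l$. Put $e_l=\theta^*-\theta^{[l]}$ and $\zeta_l=\epsilon S\rho^{[l]}+\sqrt2\,\delta b_l$.

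We show by induction that $\theta^{[j]}$ is a function of $\theta^*,\theta^0,\zeta_0,\ldots,\zeta_{j-1}$. Assume this up to index $j$, and let $y$ be as in (b), formed from these iterates. By integration by parts, the projection of $y$ onto the Gaussian space spanned by $S\cK$ and $b$ has the form $\sum_{l<j}c_l\zeta_l+\sum_i\E[\partial_i\psi]Sw_i$. Pairing with $b$ shows that $J_y=c_l$ on the $l$-th step. Applying $S^*$ then gives (b).

In particular $S^*\theta^{[j]}=\sum_{l<j}\mathsf J_{jl}\rho^{[l]}$, where $\mathsf J_{jl}=\langle\theta^{[j]},\delta b_l\rangle/\sqrt2$. Let $\mathsf G=(\sigma^2I+\mathsf J)^{-1}$, a lower triangular matrix. The definition of $\rho$ and the identities $S^*\theta^*=0$, $T^*\eps=0$ give
\begin{equation}\label{eq:euler}
\rho^{[j]}=\sum_{l\leq j}\mathsf G_{jl}(\eps+\sqrt\delta\,Te_l),\qquad
F^{[j]}=S\rho^{[j]}+\delta\sum_{l\leq j}\mathsf G_{jl}e_l.
\end{equation}
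This completes the induction and proves (a). Pairing the second identity with $b$ shows that the matrix $\mathsf J^F_{jl}=\langle F^{[j]},\delta b_l\rangle/\sqrt2$ equals $-\delta\mathsf G\mathsf J$. Hence $\delta\mathsf G=\beta(\delta I+\mathsf J^F)$, which is (c).

For (d), let $Y_l=\delta\theta^*+S(\eps+\sqrt\delta\,Te_l)$. By (\ref{eq:euler}), $\theta^{[j+1]}$ is a function of $\theta^0,b,Y_0,\ldots,Y_j$. The noise in $(Y_l)$ is Gaussian, independent of $(\theta^*,\theta^0,b)$, with covariance $\delta(\sigma^2+\langle e_l,e_{l'}\rangle)$. So $Y_0,\ldots,Y_j$ amount to one Gaussian observation of $\theta^*$ with precision
\[\omega_j=\max_{\sum c_l=1}\frac{\delta}{\sigma^2+\|\theta^*-\sum_{l\leq j}c_l\theta^{[l]}\|^2}\leq\frac\delta{\sigma^2+\mmse(\omega_{j-1})},\qquad\omega_{-1}=0.\]
Since $\mmse$ is decreasing, $\omega_j\leq\omega_-$ for all $j$. This proves (d).
\end{proof}

\section{Analysis of limit states}\label{sec:local}

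In this section we prove Theorem \ref{thm:local}.

\subsection{Comparison with a reversible diffusion}

\begin{lemma}\label{lem:reversible}
We have $\int_0^\infty\|\dot\alpha^t\|^2\d t<\infty$. For each $L>0$ there is a function $\epsilon_L(t)$, tending to $0$ as $t\to\infty$, with the following property. For each large $t$ and infinitely many $d$, there is a diffusion $\{\tilde\btheta^s\}_{s\geq t-L}$ driven by $\b$ that is stationary and reversible given $(\X,\btheta^*,\beps)$, and
\[\sup_{|s-t|\leq L}d^{-1}\bE\|\btheta^s-\tilde\btheta^s\|^2\leq\epsilon_L(t).\]
\end{lemma}
\begin{proof}
Given the data $(\X,\btheta^*,\beps)$, let $q_t$ be the law of $\btheta^t$ and let $\pi_t$ be the posterior with parameter $\alpha^t$. Put $\FI_t=\E_{q_t}\|\nabla\log(q_t/\pi_t)\|^2$ and
\[\mathcal V_t=\frac1d\Big[D_{\rm KL}\big(q_t\,\|\,g(\cdot,\alpha^t)^{\otimes d}\big)+\frac\beta2\E_{q_t}\|\y-\X\btheta\|^2\Big]+R(\alpha^t)\geq0.\]
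The Fokker--Planck equation gives the dissipation identity (see \cite[proof of Lemma 5.1]{F2})
\[\frac{\d}{\d t}\mathcal V_t=-\frac{\FI_t}d-\dot\alpha^t\cdot\Big[\frac1d\sum_j\E_{q_t}\nabla_\alpha\log g(\theta_j,\alpha^t)-\nabla R(\alpha^t)\Big].\]
By (\ref{eq:alpha}), the $\bE$-average of the bracket converges boundedly to $\dot\alpha^t$. Also $\bE\mathcal V_0\leq C$. Integrating and applying Fatou's lemma,
\[\int_0^\infty\|\dot\alpha^t\|^2\d t+\sum_{i\geq1}\iota_i\leq C,\qquad
\iota_i=\liminf_{d\to\infty}\int_{i-1}^id^{-1}\bE\,\FI_s\,\d s.\]

Take $i=\lfloor t-L\rfloor$. For infinitely many $d$ there is a time $t'\in[i-1,i]$ with $d^{-1}\bE\,\FI_{t'}\leq\iota_i+1/i$. Let $\tilde\btheta^{t'}=\btheta^{t'}+d^{-1/2}\mathbf z$, where $\mathbf z$ is an independent standard Gaussian vector. Given the data, its density $\mu$ is smooth and positive, and $\nabla\log\mu(\tilde\btheta^{t'})=\E[\nabla\log q_{t'}(\btheta^{t'})\mid\tilde\btheta^{t'}]$. Since $\nabla\log\pi_{t'}$ is $C$-Lipschitz,
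\[\E_\mu\|\nabla\log\mu-\nabla\log\pi_{t'}\|^2\leq2\,\FI_{t'}+C.\]
Let $\d\tilde\btheta^s=\nabla\log\mu(\tilde\btheta^s)\,\d s+\sqrt2\,\d\b^s$ for $s\geq t'$. This diffusion is symmetric for the finite measure $\mu$, so it is recurrent and does not explode \cite[Section 1.6]{FOT}. It is therefore stationary and reversible.

The difference between the drifts of $\tilde\btheta^s$ and $\btheta^s$ has norm at most
\[\|\nabla\log(\mu/\pi_{t'})(\tilde\btheta^s)\|+C\|\tilde\btheta^s-\btheta^s\|+C\sqrt d\,\|\alpha^s-\alpha^{t'}\|.\]
The first term is controlled by stationarity, and the last by $\int_{i-1}^\infty\|\dot\alpha\|^2\to0$. Gr\"onwall's inequality completes the proof.
\end{proof}

Let $\cP_t\subset\cH$ be the closed span of $\theta^*$ and $\{\theta^s\}_{s\leq t}$. Let $\cQ_t\subset\cK$ be the closed span of $\{\rho^s\}_{s\leq t}$.

\begin{lemma}\label{lem:limit}
Every sequence $t_k\to\infty$ has a subsequence along which $\alpha^{t_k}\to\alpha$ and the following hold, with $t=t_k$.
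\begin{enumerate}[(a)]
\item The process $(\theta^*,\theta^{t+v},F^{t+v},u^{t+v},b^{t+v}-b^t)$ converges in finite-dimensional distributions to an $L^2$-continuous process $(\theta^*,\theta_v,F_v,u_v,b_v)$. The law of $(\theta^*,\{\theta_v,F_v\})$ is invariant under time shifts and under $v\mapsto-v$.
\item The variables $(\theta^{t+v}-\theta^{t+v'})^2$ are uniformly integrable, for $v,v'$ in any bounded set.
\item $\langle\theta^{t+v},\theta^{t+v'}\rangle\to c_\theta(|v-v'|)$ and $\langle\rho^{t+v},\rho^{t+v'}\rangle\to c_\rho(|v-v'|)$, where $c_\theta,c_\rho$ are Laplace transforms of finite positive measures on $[0,\infty)$.
\item For $G\in\{\theta,F,u\}$, $v\in\R$ and $a,a'>0$,
\[\limsup_k\big\|\Proj_{\cP_{t+v}}(G^{t+v+a}-G^{t+v+a'})\big\|\leq C\,\frac{|a-a'|}{\min(a,a')}.\]
The same bound holds for $G=\rho$ with $\cQ$ in place of $\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
The processes are bounded and equicontinuous in $L^2$ on bounded windows, so subsequential limits exist. By Lemmas \ref{lem:transfer} and \ref{lem:reversible}, we may replace $\btheta$ by $\tilde\btheta$ in each statement, with an error that vanishes as $t\to\infty$. This gives (a). Part (c) follows from the spectral theorem for the self-adjoint semigroup $\tilde P_a$ of $\tilde\btheta$, because complete monotonicity is preserved by pointwise limits.

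For (b), the variables $\pm(\tilde\btheta^{s'}-\tilde\btheta^s)-\int_s^{s'}\nabla\log\mu(\tilde\btheta^r)\,\d r$ have the same law by reversibility. With the plus sign this is $\sqrt2(\b^{s'}-\b^s)$. Subtracting the two shows that each coordinate of $\tilde\btheta^{s'}-\tilde\btheta^s$ has fourth moment at most $12(s'-s)^2$. So the increments of $\theta$ are within $o(1)$ in $W_2$ of variables bounded in $L^4$.

For (d), write $s=t+v$. Let $A$ be a finite linear combination of the generators of $\cP_s$, and let $\mathbf A$ be the same combination in dimension $d$. The vectors $\btheta,\mathbf F,\brho$ are Lipschitz functions $\mathbf G$ of $\btheta$. Since $\mathbf A$ is determined at time $s$,
\[\bE\big[\mathbf A\cdot(\mathbf G(\tilde\btheta^{s+a})-\mathbf G(\tilde\btheta^{s+a'}))\big]=\bE\big[\mathbf A\cdot(\tilde P_a-\tilde P_{a'})\mathbf G(\tilde\btheta^s)\big].\]
Now $\|\tilde P_a-\tilde P_{a'}\|\leq\sup_{x\geq0}|e^{-ax}-e^{-a'x}|\leq|a-a'|/\min(a,a')$. The error from replacing $\btheta$ by $\tilde\btheta$ is at most $C\|A\|\epsilon_L(t)^{1/2}$. This proves (d) for $\theta$ and $F$, and the same argument applies to $\rho$. For $u=S\rho$, use that $S^*\cP_s\subseteq\cQ_s$ by Lemma \ref{lem:memory}(b).
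\end{proof}

\subsection{The equation satisfied by a limit state}

Fix a limit as in Lemma \ref{lem:limit}, and write $\ell=\ell_\alpha$. Every limit state arises in this way. Passing to the limit in (\ref{eq:op}) gives
\begin{equation}\label{eq:limsde}
\d\theta_v=[F_v+\ell'(\theta_v)]\,\d v+\sqrt2\,\d b_v.
\end{equation}
The process $u$ is Gaussian with covariance $c_\rho$. By Lemma \ref{lem:memory}(a), the increments of $b$ after time $v$ are independent of $\theta^*$, of all of $u$, and of $(\theta,F,b)$ up to time $v$.

We have not shown that $(\theta^t)^2$ is uniformly integrable. Below we pass to the limit only in products of a variable bounded in $L^2$ with one whose square is uniformly integrable. Such products are uniformly integrable.

Up to null sets, $\cI$ is contained in the $\sigma$-field generated by $\theta^*$ and the values of $\theta_v$ on any half-line. The time averages of $\theta_v,F_v,u_v$ converge in $L^2$ to limits $m,\bar F,\bar u$. Averaging (\ref{eq:limsde}) shows that $\bar F=-\E[\ell'(\theta_0)\mid\cI]$. Define
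\[x_v=\theta_v-m,\qquad U_v=u_v-\bar u,\qquad\Gamma(v)=\E[U_0U_v],\]
\[\chi=\Delta(0),\qquad\omega=\delta\beta-\Gamma(0),\qquad h=\bar F+\omega m.\]
By Lemma \ref{lem:limit}(b,c) and the mean ergodic theorem, $\Delta=c_\theta-c_\theta(\infty)$ and $\Gamma=c_\rho-c_\rho(\infty)$ on $[0,\infty)$. So both are mixtures of exponentials with positive rates. The functions $\kappa=-\Delta'$ and $r=-\Gamma'$ are nonnegative and integrable on $(0,\infty)$. A hat will denote the Laplace transform, and we put $p(\lambda)=\lambda\widehat\Gamma(\lambda)$.

Let $\cF_\pm$ be generated by $\theta^*$ and $\{(\theta_v,F_v):\pm v\geq0\}$. For $y\in L^2$, define $\kappa_y\in L^2(0,\infty)$ by $\E[y(b_0-b_{-w})]=\sqrt2\int_0^w\kappa_y$.

\begin{lemma}\label{lem:fdt}
\begin{enumerate}[(a)]
\item For $y\in L^2(\cF_+)$ we have $\kappa_y(w)=-\frac{\d}{\d w}\E[yx_{-w}]$. In particular $\kappa_{x_0}=\kappa$ and $\kappa_{F_0}=-\sigma^2r$.
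\item For all $v\in\R$,
\begin{equation}\label{eq:F}
F_v=\bar F+U_v-\delta\beta x_v+\int_0^\infty r(w)\,x_{v-w}\,\d w.
\end{equation}
\item For all $\lambda>0$,
\begin{equation}\label{eq:laplace}
\big(\sigma^2+\chi-\lambda\widehat\Delta(\lambda)\big)\big(\omega+p(\lambda)\big)=\delta.
\end{equation}
In particular $\omega=\delta/(\sigma^2+\chi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (\ref{eq:limsde}), time reflection maps $\sqrt2(b_0-b_{-w})-2(\theta_0-\theta_{-w})$ to $\sqrt2(b_w-b_0)$. It maps $y$ to an $\cF_-$-measurable variable, which is orthogonal to $b_w-b_0$. Hence $\int_0^w\kappa_y=\E[y(\theta_0-\theta_{-w})]$. For $y=F_0$, this equals
\[\lim_k\big\langle\rho^{t_k},\cX(\theta^{t_k}-\theta^{t_k-w})\big\rangle=-\sigma^2\big(c_\rho(0)-c_\rho(w)\big).\]

(b) Fix $v>v'$ and a large $\tau$, and write $t=t_k$. The kernels $w\mapsto-\beta J_{F^{t+v}}(t+v-w)$ are bounded in $L^2(0,\tau)$. By (a) and stationarity, their primitives converge to that of $r$, so they converge weakly to $r$. The same is true at $v'$. Since $s\mapsto\theta^s$ is uniformly continuous in $\cH$, Lemma \ref{lem:memory}(c) shows that
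\[W=(F-u+\delta\beta\theta)^{t+v}-(F-u+\delta\beta\theta)^{t+v'}-\int_0^\tau r(w)\big(\theta^{t+v-w}-\theta^{t+v'-w}\big)\d w\]
has distance $o(1)$ from $\cP_{t+v-\tau}$ as $k\to\infty$. We bound its projection onto this space by Lemma \ref{lem:limit}(d), using the trivial bound in the integral for $w>\tau/2$. This gives
\[\limsup_k\|W\|\leq C(v-v')/\tau+C\int_{\tau/2}^\infty r.\]
Apply Fatou's lemma and let $\tau\to\infty$. It follows that $F_v-U_v+\delta\beta x_v-\int_0^\infty r(w)x_{v-w}\,\d w$ does not depend on $v$. Its time average is $\bar F$.

(c) Pair (\ref{eq:F}) at $v=0$ with $b_0-b_{-w}$, which is orthogonal to $U_0$ and to all $\cI$-measurable variables. By (a) we get $\sigma^2r+r*\kappa=\delta\beta\kappa$. Equivalently, $(\sigma^2+\widehat\kappa)(\delta\beta-\widehat r)=\delta$. Substitute $\widehat\kappa=\chi-\lambda\widehat\Delta$ and $\widehat r=\Gamma(0)-p$ to obtain (\ref{eq:laplace}). Then let $\lambda\to0$.
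\end{proof}

\begin{lemma}\label{lem:gle}
The law of $\theta_0$ given $\cI$ is $\nu_{h,\omega}$. For $v\geq0$,
\begin{equation}\label{eq:gle}
\theta_v=\theta_0+\int_0^v\Big[\ell'(\theta_s)+h-\omega\theta_s-\Gamma(v-s)(\theta_s-\theta_0)+\cU_s\Big]\d s+\sqrt2\,b_v,
\end{equation}
where $\cU$ is a centered stationary Gaussian process with covariance $\Gamma$. The processes $\{\cU_v\}_{v\geq0}$ and $\{b_v\}_{v\geq0}$ are independent of each other and of $(\cI,\theta_0)$.
\end{lemma}
\begin{proof}
For $v\geq0$ define
\[\cU_v=U_v-\Gamma(v)x_0+\int_0^\infty r(v+w)x_{-w}\,\d w.\]
By (\ref{eq:F}),
\begin{equation}\label{eq:Ffuture}
F_v=\bar F+\cU_v+\Gamma(v)x_0-\delta\beta x_v+\int_0^vr(v-s)x_s\,\d s.
\end{equation}
Inserting this in (\ref{eq:limsde}) gives (\ref{eq:gle}). It also shows that $\cU_v$ is $\cF_+$-measurable. The definition of $\cU$ shows that $\{b_v\}_{v\geq0}$ is independent of $(\cI,\theta_0,\cU)$.

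\emph{Integration by parts.} Let $y=\psi(P;N_1,\ldots,N_q)$, where $\psi$ is bounded with a bounded continuous gradient. Here $P$ is a finite vector measurable with respect to $\theta^*$ and $\{\theta_s\}_{s\leq0}$, and the $N_i$ lie in the closed span of $u$. We claim that for $v,v'\geq0$,
\begin{equation}\label{eq:ibp}
\E[y(U_v-U_{v'})]=\sum_i\E[\partial_i\psi]\,\E[N_i(U_v-U_{v'})]+\int_0^\infty\kappa_y(w)\big[\Gamma(v+w)-\Gamma(v'+w)\big]\d w.
\end{equation}
The last bracket is in $L^2(0,\infty)$, so both sides are continuous under approximation of $P$ and $N_i$. We may therefore assume that $P$ consists of $\theta^*$ and finitely many values of $\theta$, and that the $N_i$ are values of $u$.

Let $y^k$ be the corresponding variable at time $t=t_k$. In Lemma \ref{lem:memory}(b), split the integral for $S^*y^k$ at $t-\tau$. The early part lies in $\cQ_{t-\tau}$. Its norm is $O(\sqrt\tau)$, because $S^*y^k$ is bounded and the late part is $O(\sqrt\tau)$ by Cauchy--Schwarz. By Lemma \ref{lem:limit}(d), its inner product with $\rho^{t+v}-\rho^{t+v'}$ is $O(\tau^{-1/2})$ as $k\to\infty$. On the late part, $J_{y^k}(t-\cdot)\to\kappa_y$ weakly in $L^2(0,\tau)$. Letting $k\to\infty$ and then $\tau\to\infty$ in
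\[\langle y^k,u^{t+v}-u^{t+v'}\rangle=\langle S^*y^k,\rho^{t+v}-\rho^{t+v'}\rangle\]
proves (\ref{eq:ibp}).

\emph{The law of $\cU$.} Take $y=\psi(Z,\theta_0;\cU_{v_1},\ldots,\cU_{v_q})$ with $Z$ being $\cI$-measurable. This has the above form with $N_i=U_{v_i}$, and it is also $\cF_+$-measurable. So Lemma \ref{lem:fdt}(a) applies, and we may integrate by parts in $w$ in (\ref{eq:ibp}). The result is
\[\E[y(\cU_v-\cU_{v'})]=\sum_i\E[\partial_i\psi]\big[\Gamma(v-v_i)-\Gamma(v'-v_i)\big].\]
As $v'\to\infty$, $\cU_{v'}\to0$ weakly in $L^2$, since $\Gamma(\infty)=0$. Hence $\E[y\,\cU_v]=\sum_i\E[\partial_i\psi]\,\Gamma(v-v_i)$. Taking $y=\psi_0(Z,\theta_0)\exp(\mathrm i\lambda\sum_ia_i\cU_{v_i})$ and solving the resulting differential equation in $\lambda$ shows that $\cU$ is Gaussian with covariance $\Gamma$ and independent of $(\cI,\theta_0)$.

\emph{The law of $\theta_0$.} By (\ref{eq:Ffuture}) at $v=0$, we have $\E[F_0\mid\cI,\theta_0]=h-\omega\theta_0$. Let $\Phi'=\varphi\in C_c^\infty(\R)$, and let $Z$ be bounded and $\cI$-measurable. Since $\E[Z\Phi(\theta_v)]$ is constant in $v$, It\^o's formula gives
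\[\E\big[Z\big(\varphi'(\theta_0)+\varphi(\theta_0)(\ell'(\theta_0)+h-\omega\theta_0)\big)\big]=0.\]
So the conditional law $\nu$ of $\theta_0$ solves $\nu'=(\ell'+h-\omega\theta)\nu$ in the sense of distributions. Thus $\nu=\nu_{h,\omega}$.
\end{proof}

\subsection{Completing the proof}

\begin{lemma}\label{lem:variational}
For every $\lambda>0$, we have $\chi-\lambda\widehat\Delta(\lambda)\leq\sM(\omega+p(\lambda)+\lambda)$.
\end{lemma}
\begin{proof}
Condition on $\cI$, so that $h$ is a constant. We prove the inequality for the solution of (\ref{eq:gle}) started from $\nu_{h,\omega}$, and then average over $h$.

First suppose that $\Gamma(v)=\sum_i\mu_ie^{-a_i|v|}$ is a finite sum. Consider the diffusion
\[\d\theta=\Big[\ell'(\theta)+h-\omega\theta+\sum_i\mu_i(y_i-\theta)\Big]\d v+\sqrt2\,\d b,\qquad
\d y_i=-a_i(y_i-\theta)\,\d v+\sqrt{2a_i/\mu_i}\,\d b_i.\]
It is reversible for the law under which $\theta\sim\nu_{h,\omega}$ and the $y_i-\theta$ are independent $\N(0,1/\mu_i)$ variables. Its Dirichlet form is $\mathcal E(G)=\E[(\partial_\theta G)^2+\sum_i(a_i/\mu_i)(\partial_{y_i}G)^2]$. Start it from this law. Solving for the $y_i$ shows that $\theta$ satisfies (\ref{eq:gle}). With $x=\theta-m$ and generator $\mathcal L$, for every $G$ in the domain of $\mathcal E$,
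\begin{equation}\label{eq:dual}
\lambda\widehat\Delta(\lambda)=\E\big[x\,(1-\mathcal L/\lambda)^{-1}x\big]\geq2\,\E[xG]-\E[G^2]-\mathcal E(G)/\lambda.
\end{equation}

Let $\varphi_i=\lambda/(\lambda+a_i)$, so that $p=p(\lambda)=\sum_i\mu_i\varphi_i$. Put
\[W=\lambda\theta+\sum_i\mu_i\varphi_iy_i,\qquad\varsigma^2=\lambda+\sum_i\mu_i\varphi_i(1-\varphi_i).\]
Then $\mathcal E(G(W))/\lambda=\varsigma^2\,\E[G'(W)^2]$. Moreover $W+\varsigma z$ equals $(p+\lambda)\theta$ plus independent Gaussian noise of variance $p+\lambda$. Let $\hat x=\E[x\mid W+\varsigma z]$ and choose $G(W)=\E_z[\hat x]$. Then $\E[xG]=\E[\hat x^2]$. Since $\varsigma G'(W)=\E_z[z\hat x]$, Bessel's inequality gives $G^2+\varsigma^2G'^2\leq\E_z[\hat x^2]$. So the right side of (\ref{eq:dual}) is at least $\E[\hat x^2]=\chi-\sM(\omega+p+\lambda)$.

For general $\Gamma$, approximate its mixing measure weakly by finitely supported measures of the same mass. The kernels converge locally uniformly, and the Gaussian processes converge in law in $L^2(0,v)$ for each $v$. By Gr\"onwall's inequality the solutions of (\ref{eq:gle}) converge in law. All their one-time marginals equal $\nu_{h,\omega}$, so their covariances converge boundedly. The inequality passes to the limit.
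\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Existence and stationarity are in Lemma \ref{lem:limit}. Lemma \ref{lem:gle} gives the conditional law, so $\chi=\E f_\omega'(h)>0$. Lemma \ref{lem:fdt}(c) then gives the equation for $\omega$ and shows that $\omega<\delta\beta$. By (\ref{eq:alpha}) and Lemma \ref{lem:transfer}, $\dot\alpha^t$ is uniformly continuous. It is also square-integrable, so it tends to $0$. This proves (a).

As $\lambda$ runs through $(0,\infty)$, $\omega'=\omega+p(\lambda)$ runs through $(\omega,\delta\beta)$. By (\ref{eq:laplace}), Lemma \ref{lem:variational} and the strict monotonicity of $\sM$,
\[\delta/\omega'-\sigma^2=\chi-\lambda\widehat\Delta(\lambda)\leq\sM(\omega'+\lambda)<\sM(\omega').\]
For $\omega'\geq\delta\beta$, the left side of the inequality $\delta/\omega'-\sigma^2<\sM(\omega')$ is nonpositive. This proves (b).

By Lemma \ref{lem:scalar}, $\sM(\omega)=\chi$ and $\sM'(\omega)=-\E[f_\omega'(h)^2]$. So as $\lambda\to0$, Lemma \ref{lem:variational} gives
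\[\lambda\widehat\Delta(\lambda)\geq\big(\E[f_\omega'(h)^2]+o(1)\big)\big(p(\lambda)+\lambda\big).\]
By (\ref{eq:laplace}), $p=\omega\lambda\widehat\Delta/(\sigma^2+\chi-\lambda\widehat\Delta)\geq(\omega^2/\delta)\lambda\widehat\Delta$. Divide by $\lambda\widehat\Delta$ and let $\lambda\to0$ to obtain (c).
\end{proof}

\section{Analysis of non-marginal states}\label{sec:rigid}

\subsection{Rigidity of stable TAP solutions}

Fix $\alpha\in\cA$ and $\chi>0$. Write $\omega=\delta/(\sigma^2+\chi)$, $\gamma=\omega/\sqrt\delta$ and $f=f_\omega$. For $t,L>0$ consider the time averages
\begin{equation}\label{eq:averages}
m=\frac1L\int_t^{t+L}\theta^s\,\d s,\qquad\bar\rho=\beta\big(\eps+\cX(\theta^*-m)\big),\qquad h=\omega m+\cX^*\bar\rho.
\end{equation}
The TAP equations are $m=f(h)$ and $\chi=\E f'(h)$.

\begin{proposition}\label{prop:rigid}
For each $\Lambda_0>0$ there are $C,\eta_0>0$, independent of $t$ and $L$, with the following property. Suppose that $0<\eta\leq\eta_0$ and
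\[\|m-f(h)\|\leq\eta,\qquad|\E f'(h)-\chi|\leq\eta,\qquad\gamma^2\,\E[f'(h)^2]\leq1-\Lambda_0.\]
Define $\omega_*$ by $\delta/\omega_*=\sigma^2+\|\theta^*-m\|^2$. Then
\[W_2\Big(\sP(\theta^*,h),\ \sP\big(\theta^*,\omega(\theta^*+\omega_*^{-1/2}z)\big)\Big)\leq C\eta^{1/3}.\]
\end{proposition}
\begin{proof}
\emph{Rotating the disorder.} For an angle $\phi\geq0$, the pair
\[S_\phi=\cos\phi\,S+\sin\phi\,\tilde S,\qquad T_\phi=\cos\phi\,T+\sin\phi\,\tilde T\]
is admissible. Let $\cH_\phi\subset\cH$ and $\cK_\phi\subset\cK$ be the smallest spaces such that
\[\cH_\phi=L^2\big(\sigma(\theta^*,\theta^0,b,S_\phi\cK_\phi)\big),\qquad\cK_\phi=L^2\big(\sigma(\eps,T_\phi\cH_\phi)\big).\]
They are obtained by iterating these two relations. An element of $S\cK+\tilde S\cK$ that is orthogonal to $S_\phi\cK_\phi$ is independent of $\cH_\phi$. Applying this to $S_\phi\cK_\phi^\perp$ and to $S_{\phi+\pi/2}\cK$ gives
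\begin{equation}\label{eq:adjoint}
S_\phi^*\cH_\phi\subseteq\cK_\phi,\qquad S^*=\cos\phi\,S_\phi^*\ \text{ and }\ \tilde S^*=\sin\phi\,S_\phi^*\ \text{ on }\cH_\phi.
\end{equation}
The same statements hold for $T$.

From now on, define $m,\bar\rho,h$ using $(S_\phi,T_\phi)$. Then $m,h\in\cH_\phi$ and $\bar\rho\in\cK_\phi$. They depend continuously on $\phi$ by Gr\"onwall's inequality, and their norms are at most $C$. By Lemma \ref{lem:transfer}, the law of $(\theta^*,m,h)$ does not depend on $\phi$. So the hypotheses hold for every $\phi$, and it suffices to prove the conclusion for one $\phi$.

Let $y=\chi S_\phi\bar\rho-m$ and $\xi=S_\phi^*y=\chi\bar\rho-S_\phi^*m$. The definitions (\ref{eq:averages}) become
\begin{equation}\label{eq:xi}
\bar\rho=\frac\omega\delta(\eps+\xi)+\gamma T_\phi(\theta^*-m),\qquad
h=\omega\theta^*+S_\phi\bar\rho+\gamma T_\phi^*\xi.
\end{equation}
Here $S_\phi\bar\rho$ is Gaussian and independent of $\theta^*$, and $|\,\|\bar\rho\|-\omega\omega_*^{-1/2}|\leq C\|\xi\|$. It therefore suffices to find $\phi$ with $\|\xi\|\leq C\eta^{1/3}$.

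\emph{Linearization.} Let $\Pi$ be the projection onto $\cH_0$ or $\cK_0$, and let $Q=I-\Pi$. These commute with $S,T$ and their adjoints, while $\Pi\tilde S=0$ and $\Pi\tilde T=0$. The Gaussian space $\mathcal G=S\cK_0^\perp\oplus\tilde S\cK$ is independent of $\cH_0$. By (\ref{eq:adjoint}) and (\ref{eq:xi}),
\[Qh=\zeta+a,\qquad\zeta=\cos\phi\,SQ\bar\rho+\sin\phi\,\tilde S\bar\rho\in\mathcal G,\qquad a=\frac{\gamma}{\cos\phi}\,T^*Q\xi.\]
Put $\varrho=\|Qh\|$, and assume for now that $\varrho,\phi,\eta$ are below a small constant. Let $D=f'(\Pi h)\in\cH_0$, and write $f(h)-f(\Pi h)=\tilde D\,Qh$. Since $f'$ is bounded and Lipschitz, $|\tilde D-D|\leq C\min(1,|Qh|)$. Thus
\begin{equation}\label{eq:D}
\|\tilde D-D\|_{L^4}\leq C\varrho^{1/2},\qquad|\E D-\chi|\leq\eta+C\varrho,\qquad\gamma\|D\|\leq\sqrt{1-\Lambda_0}+C\varrho.
\end{equation}

\emph{Bound for $\xi$.} Let $N\in\mathcal G$ have norm one. Since $N\perp\cH_0$,
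\[\langle y,N\rangle=\langle(\chi-D)\zeta,N\rangle-\langle a,DN\rangle-\langle Qh,(\tilde D-D)N\rangle+O(\eta).\]
By independence, the first term is $(\chi-\E D)\langle\zeta,N\rangle$, and $\|DN\|=\|D\|$. The third term is $O(\varrho^{3/2})$, because $N$ is Gaussian and so bounded in $L^4$. Using $\|\zeta\|\leq\varrho+\|a\|$,
\[|\langle y,N\rangle|\leq(\|D\|+C\varrho+C\eta)\|a\|+C(\varrho^{3/2}+\eta).\]
By (\ref{eq:adjoint}), the projection of $y$ onto $\mathcal G$ is the orthogonal sum $\cos\phi\,SQ\xi+\sin\phi\,\tilde S\xi$. Also $\|a\|\leq\gamma\|Q\xi\|/\cos\phi$. Hence
\[\max\{\cos\phi\,\|Q\xi\|,\ \sin\phi\,\|\xi\|\}\leq\frac{\sqrt{1-\Lambda_0}+C\varrho+C\eta}{\cos\phi}\,\|Q\xi\|+C(\varrho^{3/2}+\eta).\]
Since $\Lambda_0>0$, the first term on the right can be absorbed. We obtain
\begin{equation}\label{eq:xibound}
\|a\|+\|Q\xi\|+\phi\|\xi\|\leq C(\varrho^{3/2}+\eta).
\end{equation}

\emph{Bound for $\varrho$.} By independence and (\ref{eq:D}),
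\[\|Qm\|\leq\|m-f(\Pi h)\|\leq(\|D\|+C\varrho^{1/2})\|\zeta\|+C\|a\|+\eta.\]
The first equation of (\ref{eq:xi}) gives $\|\zeta\|\leq\|Q\bar\rho\|+C\phi\leq\gamma\|Qm\|+C\|Q\xi\|+C\phi$. Combine these two bounds and use again that $\gamma\|D\|$ is bounded away from $1$. With (\ref{eq:xibound}), this gives $\varrho\leq\|\zeta\|+\|a\|\leq C(\phi+\eta+\varrho^{3/2})$.

\emph{Continuity.} We have shown that there are $\varrho_0,\phi_0,\eta_0,C_1>0$ such that, for $\phi\leq\phi_0$ and $\eta\leq\eta_0$,
\[\varrho\leq\varrho_0\quad\Longrightarrow\quad\varrho\leq C_1(\phi+\eta).\]
Decrease $\phi_0,\eta_0$ so that $C_1(\phi_0+\eta_0)<\varrho_0$ and $\eta_0^{2/3}\leq\phi_0$. The function $\phi\mapsto\varrho$ is continuous and vanishes at $0$, so it cannot reach $\varrho_0$ on $[0,\phi_0]$. Thus $\varrho\leq C_1(\phi+\eta)$ on this whole interval. Taking $\phi=\eta^{2/3}$ in (\ref{eq:xibound}) gives $\|\xi\|\leq C\eta^{1/3}$.
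\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
It suffices to argue along a subsequence as in Lemma \ref{lem:limit}. Let $\chi,\omega,m,h$ be the quantities of the limit state, and write $f=f_\omega$. Let $m^{k,L},h^{k,L}$ be the averages (\ref{eq:averages}) with $t=t_k$. We take $k\to\infty$ and then $L\to\infty$. By the ergodic theorem, $(\theta^*,m^{k,L},h^{k,L})\to(\theta^*,m,h)$ in law. Since $f'$ is bounded and continuous, the second and third hypotheses of Proposition \ref{prop:rigid} hold in this limit, with $\Lambda_0=\Lambda/2$ and any $\eta>0$.

For the first hypothesis, let $\Psi(x)=\omega x-\ell_\alpha'(x)$ and $\tilde h^{k,L}=L^{-1}\int_{t_k}^{t_k+L}\Psi(\theta^s)\,\d s$. By (\ref{eq:op}), $\limsup_k\|h^{k,L}-\tilde h^{k,L}\|\leq C/\sqrt L$. By Lemma \ref{lem:scalar}(b) and the Lipschitz continuity of $f$ and $\Psi$,
\[|m^{k,L}-f(\tilde h^{k,L})|\leq C+\frac CL\int_{t_k}^{t_k+L}|\theta^s-m^{k,L}|\,\d s.\]
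For fixed $L$, the square of the right side is uniformly integrable by Lemma \ref{lem:limit}(b). So $\|m^{k,L}-f(\tilde h^{k,L})\|$ converges, as $k\to\infty$, to the corresponding norm in the limit state. That norm tends to $\|m-f(h)\|=0$ as $L\to\infty$, by the mean ergodic theorem and Lemma \ref{lem:gle}.

Proposition \ref{prop:rigid} now shows that $\sP(\theta^*,h^{k,L})$ is within $o(1)$ in $W_2$ of a law of the form (\ref{eq:RSfield}), with
\[\delta/\omega_*^{k,L}=\sigma^2+\|\theta^*-m^{k,L}\|^2\in[\sigma^2,C].\]
These laws converge weakly to $\sP(\theta^*,h)$. Hence $\omega_*^{k,L}$ has a limit $\omega_*$, the field $h$ has the form (\ref{eq:RSfield}), and the convergence holds in $W_2$. It follows that $\|\theta^*-m^{k,L}\|^2\to\E(\theta^*-f(h))^2$. This is the second equation of (\ref{eq:crit}), and the other two are in Theorem \ref{thm:local}(a). By Lemma \ref{lem:memory}(d), we also obtain
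\begin{equation}\label{eq:ampbound}
\omega_*\leq\omega_-.
\end{equation}

Finally, write $\theta^{t_k}=m^{k,L}+(\theta^{t_k}-m^{k,L})$. For large $L$ and then large $k$, the first term is arbitrarily close in $W_2$ to $f(h)$. The square of the second is uniformly integrable in $k$. So $(\theta^{t_k})^2$ is uniformly integrable, and $\sP(\theta^*,\theta^{t_k})$ converges in $W_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\mathcal L$ be the set of limit points of the continuous curve $t\mapsto(\alpha^t,\sP(\theta^*,\theta^t))$, with the weak topology on laws. It is compact and connected, and each of its points comes from a limit state. Suppose that some limit state, with data $(\alpha,\omega,h)$, has $\Lambda>0$. Let limit states with data $(\alpha_j,\omega_j,h_j)$ give points of $\mathcal L$ that converge to the point given by this state. We claim that $\omega_j\to\omega$ and $h_j\to h$ in law.

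The $\omega_j$ lie in $[\delta/(\sigma^2+\bar V),\delta\beta]$, and $h_j=\E[\omega_j\theta_0-\ell_{\alpha_j}'(\theta_0)\mid\cI]$ is bounded in $L^2$. Let $(\omega^\circ,h^\circ)$ be a subsequential limit, and let $\sM^\circ$ be its function (\ref{eq:Lambda}). Then $\E\nu_{h^\circ,\omega^\circ}=\E\nu_{h,\omega}$. By Theorem \ref{thm:local},
\[\sM^\circ(\omega')\geq\delta/\omega'-\sigma^2\quad\text{for }\omega'\geq\omega^\circ,\]
with equality at $\omega^\circ$. By Lemma \ref{lem:scalar}(c,d), $\sM^\circ=\sM$ on $[\max(\omega,\omega^\circ),\infty)$.

If $\omega^\circ>\omega$, the equality at $\omega^\circ$ contradicts Theorem \ref{thm:local}(b). If $\omega^\circ<\omega$, then $\sM^\circ(\omega')-\delta/\omega'+\sigma^2$ attains its minimum value $0$ at the interior point $\omega$. Its derivative there is $\delta\Lambda/\omega^2>0$, again a contradiction. So $\omega^\circ=\omega$, and $h^\circ$ has the law of $h$ by Lemma \ref{lem:scalar}(d). This proves the claim.

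It follows that $\Lambda_j\to\Lambda$. By part (a), for large $j$ the $j$-th state is described by a point $(\alpha_j,\omega_j,\omega_{*,j})\in\Crit_+$. The convergence of $h_j$ forces $\omega_{*,j}\to\omega_*$. By isolation these points eventually equal $(\alpha,\omega,\omega_*)$. Thus our point is isolated in $\mathcal L$, and connectedness shows that it is the only point of $\mathcal L$. Applying the claim to constant sequences shows that every limit state is non-marginal. Part (a) then gives convergence in $W_2$, so (I) holds.
\end{proof}

\subsection{Analysis of criteria and examples}

\begin{proof}[Proof of Corollary \ref{cor:criteria} and Remark \ref{rem:compare}]
In any limit state, $\chi=\delta/\omega-\sigma^2=\E f_\omega'(h)\in(0,V(\omega)]$ and $\E[f_\omega'(h)^2]\leq V(\omega)\chi$. So condition (a) gives $\Lambda>0$.

Under condition (b), work with the given design and add the LSI to the event defining $\bE$. The dissipation bound in Lemma \ref{lem:reversible} uses only Theorem \ref{thm:dmft}, so it remains valid. The LSI and Talagrand's inequality give $W_2(q_{t'},\pi_{t'})^2\leq C\,\FI_{t'}$. We may therefore take $\mu=\pi_{t'}$ in that lemma, starting from an optimal coupling. The semigroup then has a uniform spectral gap, so $\Delta(v)=c_\theta(v)-c_\theta(\infty)\leq Ce^{-cv}$. Theorem \ref{thm:local}(c) gives $\Lambda>0$. In both cases, the conclusions follow from Theorem \ref{thm:main} by passing to subsequences.

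We now check the table. By the Brascamp--Lieb inequality, $V(\omega)\leq1/(\omega-L_0)$ for $\omega>L_0$. If $g$ is log-concave, then $\omega V(\omega)\leq1$ and $\omega\chi<\delta$, which gives (a). In general, combining this bound with $V\leq\bar V$ gives $\omega V(\omega)\leq1+L_0\bar V$. Since $\chi\leq V(\omega)$, the last row follows. Finally, (a) holds if $\sigma^2>\max_{0\leq\chi\leq\bar V}(\sqrt{\delta\bar V\chi}-\chi)$. This maximum is $\bar V\delta/4$ for $\delta\leq4$ and $\bar V(\sqrt\delta-1)$ for $\delta>4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hard}]
Suppose that a limit state has $\theta_0\sim g_*$. The field $\omega\theta^*+\sqrt\omega\,z$ also represents $g_*$ as a mixture of the laws $\nu_{\cdot,\omega}$. By Lemma \ref{lem:scalar}(d), $h$ has the law of this field, so $\sM=\mmse$ on $[\omega,\infty)$. Theorem \ref{thm:local}(a,b) shows that $\omega=\omega_+$, and hence $\Lambda>0$. By Theorem \ref{thm:main}(a), $h$ has the form (\ref{eq:RSfield}). Comparing variances gives $\omega_*=\omega_+$, which contradicts (\ref{eq:ampbound}).
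\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Here constants do not depend on $\delta$. With $q=1/(1+\omega\delta^2)$, the law $\nu_{h,\omega}$ is a mixture of the laws $\N(q(\iota+\delta^2h),q\delta^2)$ over $\iota=\pm1$, with weights proportional to $e^{q\iota h}$. Thus
\[f_\omega(h)=q\tanh(qh)+q\delta^2h,\qquad f_\omega'(h)=q\delta^2+q^2\sech^2(qh)\leq1+\delta^2.\]
By Lemma \ref{lem:scalar}(c), $\mmse(\omega)\geq1-C\omega$. So $\omega_-\leq2\delta$ for small $\delta$.

Let $(\omega,\omega_*)\in\Crit$ with $\omega_*\leq\omega_-$, and put $Y=h/\omega$. The first equation of (\ref{eq:crit}) gives $\omega\delta^2\leq\delta$ and $\omega\,\E f_\omega'(h)\leq\delta$. Hence $q\geq1/(1+\delta)$ and $|f_\omega(h)|\leq1+\delta|Y|$. The second equation gives $\delta/\omega_*\leq C(1+\delta^2/\omega_*)$, so $c\delta\leq\omega_*\leq2\delta$. The density of $Y$ is therefore at least $c\sqrt\delta$ on $[-1,1]$. If $\omega\geq1/2$, then
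\[\delta\geq\omega\,\E f_\omega'(h)\geq c\sqrt\delta\int_{-1}^1\omega\sech^2(q\omega y)\,\d y\geq c'\sqrt\delta,\]
which is false for small $\delta$. So $\omega<1/2$, and
\[1-\Lambda\leq\frac\omega\delta(1+\delta^2)\cdot\omega\,\E f_\omega'(h)\leq\frac{1+\delta^2}2<1.\]

By Theorem \ref{thm:main}(a) and (\ref{eq:ampbound}), a non-marginal limit state would be described by such a point, and so would have $\omega<1/2$. Take $\omega'=\delta^{-1/2}$. Given $h$, the additional observation in (\ref{eq:Lambda}) determines $\iota$ with error probability at most $e^{-c/\sqrt\delta}$. Estimating $\theta$ by the mean of the selected component gives, for small $\delta$,
\[\sM(\omega')\leq2\delta^2+8e^{-c/\sqrt\delta}<\delta^{3/2}-\delta^2=\delta/\omega'-\sigma^2.\]
This contradicts Theorem \ref{thm:local}(b). Hence every limit state is marginal.
\end{proof}

\appendix

\section{Auxiliary facts on the scalar channel}

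\begin{lemma}\label{lem:scalar}
The following hold for $\alpha\in\cA$.
\begin{enumerate}[(a)]
\item $0<f_\omega'\leq C$ and $|f_\omega''|\leq C$, uniformly over $\alpha$ and $\omega>0$.
\item $|f_\omega(\omega x-\ell_\alpha'(x))-x|\leq C$ for all $x\in\R$ and $0<\omega\leq\delta\beta$.
\item Let $h$ be random, $\theta\sim\nu_{h,\omega}$, and $h_{\omega'}=h+(\omega'-\omega)\theta+\sqrt{\omega'-\omega}\,z$. The law of $\theta$ given $(h,h_{\omega'})$ is $\nu_{h_{\omega'},\omega'}$. The function $\sM$ is $C^1$ on $[\omega,\infty)$, with
\[\sM(\omega')=\E f_{\omega'}'(h_{\omega'}),\qquad\sM'(\omega')=-\E[f_{\omega'}'(h_{\omega'})^2].\]
\item For fixed $\alpha$ and $\omega$, the mixture $\E\nu_{h,\omega}$ determines the law of $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Assumption \ref{a:prior}, $-\ell_\alpha$ is the sum of a uniformly strongly convex function and a uniformly bounded one. The Bakry--\'Emery and Holley--Stroock criteria \cite[Chapter 5]{BGL} give a univariate LSI for $\nu_{h,\omega}$ with a uniform constant. Its central moments are therefore bounded, which proves (a).

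Let $\Psi(x)=\omega x-\ell_\alpha'(x)$. Integration by parts gives $\int\Psi\,\d\nu_{h,\omega}=h$. Since $\Psi$ is Lipschitz, (a) gives $|\Psi(f_\omega(h))-h|\leq C$. Also $|\Psi(x)-\Psi(x')|\geq c|x-x'|-C$. Taking $h=\Psi(x)$ proves (b).

Part (c) is Bayes' rule and the formula for the derivative of the minimum mean-squared error \cite{GWSV}, applied given $h$. For (d), let $\pi$ be the law of $h$ and $Z(h)$ the normalizing constant of $\nu_{h,\omega}$. The mixture has density $g(\theta,\alpha)e^{-\omega\theta^2/2}\int e^{h\theta}Z(h)^{-1}\pi(\d h)$. This determines $\pi$ by uniqueness of Laplace transforms.
\end{proof}

\end{document}
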